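\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\vp}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{center}
\LARGE SHARP BOUNDS FOR UNITARY\\
PERTURBATIONS OF MASAS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\bigskip

\begin{abstract}
We prove that
\[
d(u,N(\A))/\sqrt2 \le \|\E_{\A}-\E_{u\A u^*}\|_{\infty,2}\le 2\,d(u,N(\A))
\]
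for every masa $\A$ and every unitary $u$ in a von Neumann algebra with a
faithful normal tracial state. Here $d(u,N(\A))$ is the $\|\cdot\|_2$-distance
from $u$ to the normalizer of $\A$. The constants replace the values $1/31$ and
$4$ of Sinclair and Smith, and both are best possible for each individual masa
in a type $II_1$ factor. For every such masa we determine the closure of the set
of all pairs of values taken by the two quantities, and find that it does not
depend on the masa. We also extend the strong singularity inequality, with
constant $1$, to arbitrary masas, which settles a problem raised by Chifan.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\A$ be a maximal abelian self-adjoint subalgebra (masa) of a type $II_1$
factor $\N$, with trace preserving conditional expectation $\E_\A$ and group of
normalizing unitaries $N(\A)$. There are two natural measures of the failure of a
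unitary $u\in\N$ to normalize $\A$. One is the $\|\cdot\|_2$-distance
$d(u,N(\A))$. The other is $\|\E_\A-\E_{u\A u^*}\|_{\infty,2}$, where
\begin{equation}\label{eq1.1}
\|T\|_{\infty,2}=\sup\{\|T(x)\|_2\colon x\in\N,\ \|x\|\le1\}.
\end{equation}
This paper finds the exact relationship between them.

The main theorem of Sinclair and Smith in \cite{SS} states that
\begin{equation}\label{eq1.2}
d(u,N(\A))/31\le\|\E_\A-\E_{u\A u^*}\|_{\infty,2}\le4\,d(u,N(\A))
\end{equation}
when $\N$ has separable predual. In their later work with Popa, \cite{PSS}, which
treats general subalgebras, the lower bound appears with $90$ in place of $31$.
For singular masas, Sinclair, Smith, White and Wiggins, \cite{SSWW}, then proved
the strong singularity inequality of \cite{SS1},
\begin{equation}\label{eq1.3}
\|u-\E_\A(u)\|_2\le\|\E_\A-\E_{u\A u^*}\|_{\infty,2}.
\end{equation}
Chifan, \cite{Chi}, extended this to all masas in the form
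\begin{equation}\label{eq1.4}
\|u-\E_{N(\A)''}(u)\|_2\le\|\E_\A-\E_{u\A u^*}\|_{\infty,2}.
\end{equation}
This last inequality does not place $u$ near any single normalizing unitary, and
its left side vanishes when $\A$ is a Cartan masa. Chifan recorded as an open
problem whether the normalizer estimate of \cite[Theorem 6.2]{PSS} has a version
with constant $1$. For general masas we know of no earlier improvement of either
constant in (\ref{eq1.2}).

The quantity which admits the constant $1$ turns out to be
\begin{equation}\label{eq1.5}
r(u)=\inf\{\|u-aw\|_2\colon a\in\A,\ w\in N(\A)\}.
\end{equation}
Define continuous nondecreasing functions on $[0,1]$ and $[0,\sqrt2]$
respectively by
\begin{equation}\label{eq1.6}
\varphi(s)=\begin{cases}2s\sqrt{1-s^2},&s\le1/\sqrt2,\\ 1,&s\ge1/\sqrt2,\end{cases}
\qquad\quad \psi(s)=\varphi\bigl(s\sqrt{1-s^2/4}\,\bigr).
\end{equation}
Our main result, Theorem \ref{thm5.2}, consists of the inequalities
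\begin{gather}
r(u)\le\|\E_\A-\E_{u\A u^*}\|_{\infty,2}\le\varphi(r(u)),\label{eq1.7}\\
d(u,N(\A))/\sqrt2\le\|\E_\A-\E_{u\A u^*}\|_{\infty,2}\le\psi(d(u,N(\A)))
\le2\,d(u,N(\A)).\label{eq1.8}
\end{gather}
They require neither separability nor that $\N$ be a factor. The lower bound in
(\ref{eq1.7}) is (\ref{eq1.3}) when $\A$ is singular, and it implies
(\ref{eq1.4}) in general. Theorem \ref{thm5.3} shows that these bounds cannot be
improved for any masa in a type $II_1$ factor: every pair of values allowed by
(\ref{eq1.7}) or (\ref{eq1.8}), with the left inequality strict, comes from some
unitary. Thus the answer to Chifan's problem is that the constant $1$ holds for
$r(u)$, while the best constant for $d(u,N(\A))$ itself is $\sqrt2$. We deduce
(\ref{eq1.7}) from a result about two arbitrary masas, Theorem \ref{thm5.1},
which also sharpens the description of close masas in \cite[Theorem 5.4]{SS}.

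The lower bound is modelled on the case of the diagonal masa in a matrix algebra,
for which we claim no novelty. There it follows by applying to $(|u_{ij}|^2)$ the
inequality of Marcus and Ree, \cite{MR},
\begin{equation}\label{eq1.9}
\sum_{i,j}m_{ij}^2\le\max_{\sigma}\sum_i m_{i\sigma(i)},
\end{equation}
in which $(m_{ij})$ is doubly stochastic and $\sigma$ ranges over permutations.
(A normalizer estimate for matrix ultraproducts occurs in recent work of Alekseev
and Thom, \cite{AT}.) In general we need substitutes both for the matrix and for
(\ref{eq1.9}). The first is found in the abelian algebra generated by left
multiplications from one masa and right multiplications from the other, an object
familiar from the study of left-right measures, \cite{Mu}. The ideas of averaging
over unitaries and of extracting partial isometries from the resulting bimodules
are due to Christensen, \cite{Ch}, and Popa, \cite[Appendix]{Po}, and underlie
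\cite{SS,PSS,SSWW,Chi}. The arguments of \cite{SS,PSS} cut the averaged operator
by a spectral projection at a fixed level. We instead decompose its whole support,
and then assemble a single partial isometry from the pieces. This is done by
adapting the auction method for the assignment problem, \cite{Be,DGS}, and the
outcome is closely related to the approximate Birkhoff theorem of P\u aunescu and
R\u adulescu, \cite{PR}. The upper bound has an independent proof, which reduces
it to an inequality for complex numbers.

Section \ref{sec2} fixes notation. The upper bound is Theorem \ref{thm3.2} and the
lower bound is Theorem \ref{thm4.6}; the two sections containing them may be read
in either order. Section \ref{sec5} combines them and constructs the extremal
unitaries. The proofs use only the standard theory of finite von Neumann algebras.

\section{Preliminaries}\label{sec2}

Unless more is specified, $\N$ is any von Neumann algebra with a faithful normal
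tracial state $\tr$, and $\A$, $\B$ are masas in $\N$. We write
$\|x\|_1=\tr(|x|)$ and $\|x\|_2=\tr(x^*x)^{1/2}$, and we regard elements of
$L^1(\N)$ and $L^2(\N)$ as operators affiliated with $\N$.

Let $\G(\A,\B)$ be the set of partial isometries $v\in\N$ with
$v\A v^*\subseteq\B$ and $v^*\B v\subseteq\A$. For such a $v$ we have
$v^*v\in\A$ and $vv^*\in\B$, and $a\mapsto vav^*$ is a trace preserving
$*$-isomorphism of $\A v^*v$ onto $\B vv^*$. Moreover,
\begin{equation}\label{eq2.1}
va=(vav^*)v,\qquad bv=v(v^*bv),\qquad v^*\E_\B(x)v=\E_\A(v^*xv)
\end{equation}
for $a\in\A$, $b\in\B$ and $x\in\N$. The last identity follows on multiplying
both sides by an element of $\A$ and taking traces. A sum of elements of
$\G(\A,\B)$ with orthogonal initial projections and orthogonal final projections
is again in $\G(\A,\B)$. Define $\rho(\A,\B)\in[0,1]$ by
\begin{equation}\label{eq2.2}
1-\rho(\A,\B)^2=\sup\{\|\E_\A(v)\|_2^2\colon v\in\G(\A,\B)\}.
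\end{equation}

The set $\G(\A)=\G(\A,\A)$ is closed under products and adjoints. The first lemma
is due to Dye, \cite{Dy} (see also \cite{JP}). We give a proof to cover our
setting.

\begin{lem}\label{lem2.1}
For each $v\in\G(\A)$ there is $w\in N(\A)$ with $v=wv^*v$.
\end{lem}

\begin{proof}
Say that $w$ extends $v$ if $v=wv^*v$. A chain in $\G(\A)$ has its $*$-strong
limit as an upper bound, so $v$ has a maximal extension $w\in\G(\A)$. Put
$p=w^*w$ and $q=ww^*$, and suppose that $q\ne1$. The elements $x_n=w^n(1-q)$,
$n\ge0$, of $\G(\A)$ satisfy $x_k^*x_n=0$ for $k<n$, since $(w^k)^*w^k$ commutes
with $1-q$ and $(1-q)w=0$. If $px_n=x_n$ for all $n$, then their final
projections would form an infinite orthogonal family, each of trace $\tr(1-q)$.
Hence $y=(1-p)x_n\ne0$ for some $n$, and $w+y^*\in\G(\A)$ properly extends $w$.
This contradiction shows that $q=1$, and so $w$ is unitary.
\end{proof}

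\begin{lem}\label{lem2.2}
Let $u\in\N$ be a unitary, and write $d(u)=d(u,N(\A))$. Then
\begin{equation}\label{eq2.3}
1-r(u)^2=\sup_{v\in\G(\A)}\|\E_\A(uv)\|_2^2,\qquad
1-\tfrac12d(u)^2=\sup_{v\in\G(\A)}\|\E_\A(uv)\|_1,
\end{equation}
and both suprema may be restricted to $N(\A)$. Consequently $d(u)\le\sqrt2$,
$r(u)=\rho(\A,u\A u^*)$, and
\begin{equation}\label{eq2.4}
d(u)/\sqrt2\le r(u)\le d(u)\sqrt{1-d(u)^2/4}.
\end{equation}
\end{lem}

\begin{proof}
If $v=wv^*v$ as in Lemma \ref{lem2.1}, then $\E_\A(uv)=\E_\A(uw)v^*v$, so the
suprema may be taken over $N(\A)$. Fix $w\in N(\A)$. The minimum of
$\|u-aw^*\|_2^2=\|uw-a\|_2^2$ over $a\in\A$ is $1-\|\E_\A(uw)\|_2^2$, and its
minimum over unitaries $a\in\A$ is $2-2\|\E_\A(uw)\|_1$. This gives
(\ref{eq2.3}). Since $\G(\A,u\A u^*)=u\G(\A)$, we obtain
$r(u)=\rho(\A,u\A u^*)$. Finally, $\|c\|_1^2\le\|c\|_2^2\le\|c\|_1$ for every
contraction $c$, so
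\[
(1-\tfrac12d(u)^2)^2\le1-r(u)^2\le1-\tfrac12d(u)^2,
\]
which is (\ref{eq2.4}).
\end{proof}

The last lemma of this section concerns a unital inclusion $\C\subseteq\D$ of
abelian von Neumann algebras. For a projection $f\in\D$, let $s_\C(f)$ be the
least projection of $\C$ which dominates $f$. Note that $s_\C(zf)=zs_\C(f)$ for
projections $z\in\C$.

\begin{lem}\label{lem2.3}
Let $\omega$ be a faithful normal state on $\D$, let $e\in\D$ be a non-zero
projection, and suppose that there is a constant $K$ with
$\omega(s_\C(f))\le K\omega(f)$ for all projections $f\le e$ in $\D$. Then
$\D f=\C f$ for some non-zero projection $f\le e$.
\end{lem}

\begin{proof}
Suppose not. Each non-zero projection $f\le e$ then has a subprojection
$g\notin\C f$. The projection $z=s_\C(g)s_\C(f-g)$ is non-zero, as otherwise
$g=s_\C(g)f$. So $zg$ and $z(f-g)$ are orthogonal subprojections of $f$ on which
$s_\C$ takes the same non-zero value $z\le s_\C(f)$.

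It follows by induction that for each $n$ there are orthogonal projections
$f_1,\dots,f_n\le e$ on which $s_\C$ takes a common non-zero value $z_n$. Indeed,
to pass from $n$ to $n+1$, apply the construction to $f_n$ and multiply
$f_1,\dots,f_{n-1}$ by the resulting $z$. Since $\sum f_i\le z_n$,
\[
n\,\omega(z_n)\le K\sum_{i=1}^n\omega(f_i)\le K\omega(z_n),
\]
which is impossible for $n>K$.
\end{proof}

\section{Estimates for conditional expectations}\label{sec3}

In this section we bound $\|\E_\A-\E_\B\|_{\infty,2}$ from above in terms of
$\rho(\A,\B)$. Fix a parameter $\lambda\in[0,1/2]$, to be chosen at the end, and
for complex numbers $\alpha,\gamma,\zeta$ put
\begin{equation}\label{eq3.1}
Q(\alpha,\gamma,\zeta)=(1-|\gamma|^2)|\alpha|^2
-2\lambda\re\bigl(\bar\alpha(\alpha-\bar\gamma\zeta)\bigr)+\lambda^2(1-|\zeta|^2).
\end{equation}

\begin{lem}\label{lem3.1}
Suppose that $|\alpha-\bar\gamma\zeta|^2$ and $|\beta-\bar\gamma\zeta|^2$ are
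both at most $(1-|\gamma|^2)(1-|\zeta|^2)$. Then
\begin{equation}\label{eq3.2}
|\gamma|^2|\alpha-\beta|^2+2Q(\alpha,\gamma,\zeta)+2Q(\beta,\gamma,\zeta)
\le4\lambda^2+4(1-2\lambda)(1-|\gamma|^2).
\end{equation}
\end{lem}

\begin{proof}
Put $S=1-|\gamma|^2$, and write $\alpha=\bar\gamma\zeta+\mu+\nu$ and
$\beta=\bar\gamma\zeta+\mu-\nu$. By the hypothesis and the parallelogram law,
\begin{equation}\label{eq3.3}
|\mu|^2+|\nu|^2+S|\zeta|^2\le S.
\end{equation}
On expansion, one quarter of the left side of (\ref{eq3.2}) is
\[
(1-2\lambda)|\nu|^2+(S-2\lambda)|\mu|^2+2(S-\lambda)\re(\gamma\bar\zeta\mu)
+S(1-S)|\zeta|^2+\lambda^2(1-|\zeta|^2).
\]
Since $S(1-S)+(S-\lambda)^2=\lambda^2+(1-2\lambda)S$, this equals
\[
\lambda^2+(1-2\lambda)\bigl(|\mu|^2+|\nu|^2+S|\zeta|^2\bigr)
-|(S-\lambda)\zeta-\gamma\mu|^2,
\]
which is at most $\lambda^2+(1-2\lambda)S$ by (\ref{eq3.3}).
\end{proof}

\begin{thm}\label{thm3.2}
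For any masas $\A$ and $\B$ in $\N$,
\begin{equation}\label{eq3.4}
\|\E_\A-\E_\B\|_{\infty,2}\le\varphi(\rho(\A,\B)).
\end{equation}
\end{thm}

\begin{proof}
Fix $v\in\G(\A,\B)$, with $p=v^*v$ and $q=vv^*$. Let $x\in\N$ be a contraction,
and put $a=\E_\A(x)$, $b=\E_\B(x)$ and $b_0=v^*bv$. We split both $1$ and $x$
along the subspace $v\A$, writing
\begin{equation}\label{eq3.5}
1=vc+w,\qquad x=vz+y,\qquad\text{where } c=\E_\A(v^*),\quad z=\E_\A(v^*x).
\end{equation}
Then $c,z\in\A p$ and $\E_\A(v^*w)=\E_\A(v^*y)=0$. By (\ref{eq2.1}) we also have
$\E_\B(wv^*)=\E_\B(yv^*)=0$. Put $c'=vcv^*$ and $z'=vzv^*$, so that $vc=c'v$ and
$vz=z'v$. Substitute (\ref{eq3.5}) into the products $1^*1$, $1^*x$, $x^*x$ and
apply $\E_\A$; then do the same with $11^*$, $x1^*$, $xx^*$ and $\E_\B$. The cross
terms vanish, leaving
\begin{align}
\E_\A(w^*w)&=1-|c|^2,&\E_\A(w^*y)&=a-c^*z,&\E_\A(y^*y)&\le1-|z|^2,\label{eq3.6}\\
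\E_\B(ww^*)&=1-|c'|^2,&\E_\B(yw^*)&=b-c'^*z',&\E_\B(yy^*)&\le1-|z'|^2.\label{eq3.7}
\end{align}
The composition of $\E_\A$ with a character of $\A$ is a state, and likewise for
$\B$. The Cauchy--Schwarz inequality for these states gives
\begin{equation}\label{eq3.8}
|a-c^*z|^2,\ \ |b_0-c^*z|^2\ \le\ (1-|c|^2)(1-|z|^2),
\end{equation}
where the second inequality has been carried from $\B q$ to $\A p$ by $v$.

From (\ref{eq3.5}) and (\ref{eq2.1}),
\[
a-b=(vc+w)a-b(vc+w)=vc(a-b_0)+(wa-bw).
\]
The last two terms are orthogonal, because
$\E_\A(v^*(wa-bw))=(a-b_0)\E_\A(v^*w)=0$. Writing $wa-bw$ as
$(wa-\lambda y)-(bw-\lambda y)$, and using (\ref{eq3.6}) and (\ref{eq3.7}), we
obtain
\begin{align}
\|a-b\|_2^2&\le\|c(a-b_0)\|_2^2+2\|wa-\lambda y\|_2^2+2\|bw-\lambda y\|_2^2
\nonumber\\
&\le\tr(|c|^2|a-b_0|^2)+2\tr(Q(a,c,z))+2\tr(Q(b,c',z')).\label{eq3.9}
\end{align}
Here $Q$ is evaluated by the functional calculus in $\A$ and in $\B$.

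If $|\alpha|\le1$, then
$Q(\alpha,0,0)=(1-2\lambda)|\alpha|^2+\lambda^2\le\lambda^2+1-2\lambda$. Hence the
parts of the last two traces in (\ref{eq3.9}) which lie under $1-p$ and $1-q$
contribute at most $4(\lambda^2+1-2\lambda)\tr(1-p)$ in total. What remains is
\[
\tr\bigl(p\,[\,|c|^2|a-b_0|^2+2Q(a,c,z)+2Q(b_0,c,z)\,]\bigr).
\]
By (\ref{eq3.8}), Lemma \ref{lem3.1} applies at each character of $\A$, and bounds
this by $4\tr(p[\lambda^2+(1-2\lambda)(1-|c|^2)])$. Adding the two contributions,
\begin{equation}\label{eq3.10}
\|a-b\|_2^2\le4\lambda^2+4(1-2\lambda)s^2,\qquad
\text{where } s=(1-\|\E_\A(v)\|_2^2)^{1/2}.
\end{equation}
For $\lambda=\min\{s^2,1/2\}$ the right side is $\varphi(s)^2$. Now take the
supremum over $x$ and the infimum over $v$.
\end{proof}

\section{Matchings between masas}\label{sec4}

We now turn to the lower bound, for which we must construct an element of
$\G(\A,\B)$ whose expectation onto $\A$ is large.

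Let $H$ be the closed span in $L^2(\N)$ of the products $ba$, with $b\in\B$ and
$a\in\A$. Let $\D$ be the abelian von Neumann algebra on $H$ generated by the
operators $L_b\xi=b\xi$ and $R_a\xi=\xi a$. The vector $\hat1\in H$ given by the
identity of $\N$ is cyclic for $\D$, hence separating, and so
$\omega(t)=\langle t\hat1,\hat1\rangle$ is a faithful normal state on $\D$. It
satisfies $\omega(L_bR_a)=\tr(ba)$, so the subalgebras $R_\A$ and $L_\B$ are trace
preserving copies of $\A$ and $\B$. We write the $\omega$-preserving conditional
expectations onto them as $t\mapsto R_{F_\A(t)}$ and $t\mapsto L_{F_\B(t)}$. Thus
\begin{equation}\label{eq4.1}
\tr(F_\A(t)a)=\omega(tR_a),\qquad\tr(F_\B(t)b)=\omega(tL_b),\qquad
F_\B(L_bR_a)=b\,\E_\B(a).
\end{equation}
We abbreviate $s_{R_\A}$ and $s_{L_\B}$ to $s_\A$ and $s_\B$.

For a finite partition $P$ of $1$ into projections of $\A$, put
\begin{equation}\label{eq4.2}
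m_P=\sum_{p\in P}L_{\E_\B(p)}R_p\in\D.
\end{equation}
These positive contractions decrease as $P$ is refined, so they converge strongly
to some $m\in\D$. This operator plays the part of the matrix $(m_{ij})$ in
(\ref{eq1.9}).

\begin{lem}\label{lem4.1}
The operator $m$ has the following properties:
\begin{itemize}
\item[\rm(i)] $\omega(m)\ge1-\|(I-\E_\B)\E_\A\|_{\infty,2}^2$;
\item[\rm(ii)] $mt\le L_{F_\B(t)}$ for every positive $t\in\D$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\omega(m_P)=\sum_{p\in P}\|\E_\B(p)\|_2^2$. This is the average of
$\|\E_\B(a)\|_2^2=1-\|(I-\E_\B)(a)\|_2^2$ over the unitaries
$a=\sum_{p\in P}\pm p$, and (i) follows in the limit.

The sums $y=\sum_{p\in P}L_{b_p}R_p$, with $P$ arbitrary and $b_p\in\B$, form a
weakly dense $*$-subalgebra of $\D$. If $t=y^*y$ for such a sum, then
\[
mt\le m_Pt=\sum_{p\in P}L_{|b_p|^2\E_\B(p)}R_p
\le\sum_{p\in P}L_{|b_p|^2\E_\B(p)}=L_{F_\B(t)}.
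\]
The Kaplansky density theorem and normality of $F_\B$ now give (ii).
\end{proof}

Maximality of the two abelian algebras enters the lower bound through the next
lemma. The commutation argument is the one in \cite[Lemma 3.2]{SS}.

\begin{lem}\label{lem4.2}
Let $f\in\D$ be a projection, and let $\xi=f\hat1\in L^2(\N)$.
\begin{itemize}
\item[\rm(i)] If $\D f=L_\B f$, then $\xi\in\N$, $\xi^*\xi=F_\A(f)$, and
$\omega(s_\A(f))\le\omega(s_\B(f))$.
\item[\rm(ii)] If $\D f=R_\A f$, then $\xi\in\N$ and $\xi\xi^*=F_\B(f)$.
\end{itemize}
\end{lem}

\begin{proof}
By symmetry it is enough to prove (i). Given $a\in\A$, choose $b\in\B$ with
$R_af=L_bf$. Applying this equation and its adjoint to $\hat1$ gives $\xi a=b\xi$
and $\xi a^*=b^*\xi$. Therefore
\[
\xi^*\xi a=\xi^*b\xi=(b^*\xi)^*\xi=a\xi^*\xi
\]
in $L^1(\N)$. So the spectral projections of $\xi^*\xi$ lie in $\A'\cap\N=\A$.
Since $\tr(\xi^*\xi a)=\omega(fR_a)$ for all $a\in\A$, we conclude that
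$\xi^*\xi=F_\A(f)\le1$. In particular $\xi\in\N$, and its right support $p$ lies
in $\A$.

As $\xi p=\xi$ and $\hat1$ is separating, $s_\A(f)\le R_p$. If $s_\B(f)=L_q$, then
$q\xi=\xi$, so $q$ dominates the left support of $\xi$. The two supports have the
same trace, whence $\omega(s_\A(f))\le\tr(p)\le\tr(q)=\omega(s_\B(f))$.
\end{proof}

Call a non-zero projection $e\in\D$ a \emph{graph projection} if
$\D e=R_\A e=L_\B e$.

\begin{pro}\label{pro4.3}
The support projection of $m$ is the sum of an at most countable orthogonal family
of graph projections.
\end{pro}

\begin{proof}
Orthogonal families are countable because $\omega$ is faithful. By a maximality
argument, it suffices to find a graph projection under a given non-zero
subprojection $e$ of the support of $m$. After reducing $e$ we may assume that
$me\ge\kappa e$ for some $\kappa>0$.

Let $f\le e$ be a projection, and let $q\in\B$ be the spectral projection of
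$F_\B(f)$ for $[\kappa,1]$. Lemma \ref{lem4.1}(ii) gives
$\kappa f\le L_{F_\B(f)}$, and so $f\le L_q$ since $\D$ is abelian. Hence
\begin{equation}\label{eq4.3}
\omega(s_\B(f))\le\tr(q)\le\kappa^{-1}\tr(F_\B(f))=\kappa^{-1}\omega(f).
\end{equation}
By Lemma \ref{lem2.3}, there is a non-zero projection $e'\le e$ with
$\D e'=L_\B e'$. Each projection $f\le e'$ also satisfies $\D f=L_\B f$, so
$\omega(s_\A(f))\le\kappa^{-1}\omega(f)$ by Lemma \ref{lem4.2}(i) and
(\ref{eq4.3}). A second application of Lemma \ref{lem2.3}, with $\C=R_\A$, yields
a graph projection under $e'$.
\end{proof}

\begin{lem}\label{lem4.4}
Let $e$ be a graph projection and let $h=F_\A(e)$. Then $\omega(me)\le\tr(h^2)$,
and there is $v\in\G(\A,\B)$ such that
\begin{equation}\label{eq4.4}
0\le h\le v^*v,\qquad vhv^*=F_\B(e),\qquad\E_\A(v)=h^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem4.2}, $\xi=e\hat1$ lies in $\N$ and has polar decomposition
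$\xi=vh^{1/2}$, with $vhv^*=\xi\xi^*=F_\B(e)$. The projections $v^*v$ and $vv^*$
are the supports of $h$ and $F_\B(e)$, so they lie in $\A$ and $\B$ respectively.
If $R_ae=L_be$, then $(va-bv)h^{1/2}=0$, and so $va=bv$. This gives $vav^*\in\B$
and $v^*bv\in\A$. Every $a\in\A$ and every $b\in\B$ occurs in such a pair, so
$v\in\G(\A,\B)$.

Since $\tr(\xi a)=\omega(eR_a)=\tr(ha)$ for $a\in\A$, we have
$\E_\A(v)h^{1/2}=h$. As $\E_\A(v)\in\A v^*v$, it follows that $\E_\A(v)=h^{1/2}$.
Finally, multiplying the inequality $me\le L_{F_\B(e)}$ of Lemma \ref{lem4.1}(ii)
by $e$ gives
\[
\omega(me)\le\omega(eL_{F_\B(e)})=\tr(F_\B(e)^2)=\tr(h^2).\qedhere
\]
\end{proof}

The partial isometries which come from different graph projections may have
overlapping initial or final projections, and they must be cut down before they
can be added. The next result, our version of (\ref{eq1.9}), does this. In the
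language of \cite{Be,DGS}, the bidders are the points of the spectrum of $\A$ and
the goods are those of $\B$; the operator $g$ below is the price, and $f$ is the
best profit available to a bidder.

\begin{pro}\label{pro4.5}
Let $v_1,\dots,v_n\in\G(\A,\B)$ and $h_1,\dots,h_n\in\A$ satisfy
\begin{equation}\label{eq4.5}
0\le h_k\le v_k^*v_k,\qquad\sum_kh_k\le1,\qquad\sum_kv_kh_kv_k^*\le1,
\end{equation}
and let $\eta>0$. Then there are orthogonal projections $p_k\le v_k^*v_k$ in $\A$
such that the projections $v_kp_kv_k^*$ are also orthogonal, and
\begin{equation}\label{eq4.6}
\sum_k\tr(h_k^2)\le\sum_k\tr(h_kp_k)+2\eta.
\end{equation}
\end{pro}

\begin{proof}
Consider tuples $(p_1,\dots,p_n,g)$, where $p_k\le v_k^*v_k$ is a projection in
$\A$ and $g\in\B$ is positive. To each we associate
\[
q_k=v_kp_kv_k^*,\qquad t_k=h_k-v_k^*gv_k,\qquad f=\max\{0,t_1,\dots,t_n\},
\]
the maximum being taken in $\A$. Note that $0\le f\le1$. Call the tuple
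\emph{admissible} if
\begin{itemize}
\item[(a)] $\sum p_k\le1$ and $\sum q_k\le1$;
\item[(b)] $g=g\sum q_k$;
\item[(c)] $fp_k\le(t_k+\eta)p_k$ for each $k$.
\end{itemize}
The zero tuple is admissible. For any admissible tuple, (b) gives
$\tr(g)=\sum\tr(v_k^*gv_kp_k)$, and then (c) and (a) give
\begin{equation}\label{eq4.7}
\tr(g)+\sum_k\tr(fp_k)\le\sum_k\tr(h_kp_k)+\eta\le1+\eta.
\end{equation}

Suppose that an admissible tuple has $\tr(f(1-\sum p_k))>\eta$. The support of
$f(1-\sum p_k)$ then has trace greater than $\eta$, and it can be divided into $n$
projections in $\A$, on the $k$th of which $f$ agrees with $t_k$. One of these,
say $e$, with index $j$, has $\tr(e)>\eta/n$. It is orthogonal to every $p_k$.
Also $e\le v_j^*v_j$, because $e$ is the support of $fe=t_je$ and
$t_j\in\A v_j^*v_j$. Put $q=v_jev_j^*$, and define a new tuple by
\begin{equation}\label{eq4.8}
g'=g+\eta q,\qquad p_j'=p_j+e,\qquad p_k'=p_k(1-v_k^*qv_k)\quad(k\ne j).
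\end{equation}
The $p_k'$ are orthogonal. We have $q_jq=0$, $q_j'=q_j+q$, and $q_k'=q_k(1-q)$ for
$k\ne j$. Thus $\sum q_k'=q\vee\sum q_k$, and (a) and (b) hold for the new tuple.
Next, $t_k'=t_k-\eta v_k^*qv_k$, so $f'\le f$. For $k\ne j$ the operators $t_k'$
and $t_k$ agree on $p_k'\le p_k$, while $t_j'$ and $t_j$ agree on $p_j$. On $e$ we
have
\[
(t_j'+\eta)e=t_je=fe\ge f'e.
\]
So (c) holds as well. The new tuple is therefore admissible, and
$\tr(g')>\tr(g)+\eta^2/n$.

By (\ref{eq4.7}), this step can be repeated only finitely often. Starting from the
zero tuple, we reach an admissible tuple with $\tr(f(1-\sum p_k))\le\eta$. Since
$h_k\le f+v_k^*gv_k$, it follows from (\ref{eq4.5}) and (\ref{eq4.7}) that
\begin{align*}
\sum_k\tr(h_k^2)&\le\sum_k\tr(fh_k)+\sum_k\tr(gv_kh_kv_k^*)\\
&\le\tr(f)+\tr(g)\le\sum_k\tr(h_kp_k)+2\eta.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm4.6}
For any masas $\A$ and $\B$ in $\N$,
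\begin{equation}\label{eq4.9}
\rho(\A,\B)\le\|(I-\E_\B)\E_\A\|_{\infty,2}.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lem4.1}(i), it suffices to show that $\omega(m)\le1-\rho(\A,\B)^2$.
We may assume that $m\ne0$. Given $\eta>0$, Proposition \ref{pro4.3} provides
orthogonal graph projections $e_1,\dots,e_n$ with
$\omega(m)\le\sum\omega(me_k)+\eta$. Let $h_k$ and $v_k$ be associated to $e_k$ by
Lemma \ref{lem4.4}. Applying $F_\A$ and $F_\B$ to $\sum e_k\le1$ shows that
(\ref{eq4.5}) holds. With the projections $p_k$ of Proposition \ref{pro4.5}, the
sum $v=\sum v_kp_k$ lies in $\G(\A,\B)$, and $\E_\A(v)=\sum h_k^{1/2}p_k$. Hence
\[
\omega(m)\le\sum_k\tr(h_k^2)+\eta\le\sum_k\tr(h_kp_k)+3\eta
=\|\E_\A(v)\|_2^2+3\eta.
\]
The right side is at most $1-\rho(\A,\B)^2+3\eta$, and $\eta$ was arbitrary.
\end{proof}

\section{The main results}\label{sec5}

We first put the two estimates together for a general pair of masas, and then
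specialize to unitary conjugates. The functions $\varphi$ and $\psi$ are those of
(\ref{eq1.6}).

\begin{thm}\label{thm5.1}
Let $\A$ and $\B$ be masas in a von Neumann algebra with a faithful normal tracial
state. Then
\begin{equation}\label{eq5.1}
\rho(\A,\B)\le\|(I-\E_\B)\E_\A\|_{\infty,2}\le\|\E_\A-\E_\B\|_{\infty,2}
\le\varphi(\rho(\A,\B)).
\end{equation}
\end{thm}

\begin{proof}
The outer inequalities are Theorems \ref{thm4.6} and \ref{thm3.2}. The middle one
holds because $(I-\E_\B)\E_\A=(\E_\A-\E_\B)\E_\A$ and $\E_\A$ is a contraction.
\end{proof}

For a unitary $u$ we continue to write $d(u)=d(u,N(\A))$, and we put
\[
\delta(u)=\|(I-\E_{u\A u^*})\E_\A\|_{\infty,2},\qquad
\Delta(u)=\|\E_\A-\E_{u\A u^*}\|_{\infty,2}.
\]

\begin{thm}\label{thm5.2}
Let $\A$ be a masa in a von Neumann algebra $\N$ with a faithful normal tracial
state. Then, for every unitary $u\in\N$,
\begin{equation}\label{eq5.2}
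d(u)/\sqrt2\le r(u)\le\delta(u)\le\Delta(u)\le\varphi(r(u))\le\psi(d(u))\le2d(u).
\end{equation}
\end{thm}

\begin{proof}
Take $\B=u\A u^*$ in Theorem \ref{thm5.1} and apply Lemma \ref{lem2.2}, noting
that $\varphi$ is nondecreasing and that $\varphi(s)\le2s$.
\end{proof}

The next theorem shows that no knowledge of the masa can improve these bounds in a
type $II_1$ factor. The starting point is a rotation in $2\times2$ matrices;
related exact computations of distances between subalgebras appear in \cite{GK}.

\begin{thm}\label{thm5.3}
Let $\A$ be any masa in a type $II_1$ factor $\N$.
\begin{itemize}
\item[\rm(i)] If $0<s<1$ and $s<\vp\le\varphi(s)$, then there is a unitary
$u\in\N$ with $r(u)=s$ and $\delta(u)=\Delta(u)=\vp$.
\item[\rm(ii)] If $0<s<\sqrt2$ and $s/\sqrt2<\vp\le\psi(s)$, then there is a
unitary $u\in\N$ with $d(u)=s$ and $\delta(u)=\Delta(u)=\vp$.
\item[\rm(iii)] If $\A$ is singular and $0\le\vp\le1$, then there is a unitary
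$u\in\N$ with $d(u)/\sqrt2=r(u)=\delta(u)=\Delta(u)=\vp$.
\end{itemize}
In particular, the closure of the set of all pairs $(d(u),\Delta(u))$ is
\begin{equation}\label{eq5.3}
\{(s,\vp)\colon0\le s\le\sqrt2,\ \ s/\sqrt2\le\vp\le\psi(s)\},
\end{equation}
and the constants $1/\sqrt2$ and $2$ in {\rm(\ref{eq1.8})} are best possible for
$\A$.
\end{thm}

\begin{proof}
We begin with the cases $\vp=\varphi(s)$ of (i) and $\vp=\psi(s)$ of (ii). Since
$\A$ is diffuse and $\N$ is a factor, for each $n$ there is a unital copy of
$\mathbb M_2\otimes\mathbb M_n$ in $\N$ whose diagonal matrix units lie in $\A$.
On this copy $\E_\A$ is the projection onto the diagonal. For $0\le t\le\pi/4$ and
a unitary $w\in\mathbb M_n$, let
\begin{equation}\label{eq5.4}
u=\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix}\otimes w,\qquad
a=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\otimes1\in\A.
\end{equation}
Then $\E_\A(u^*au)=(\cos2t)a$, so $\|\E_{u\A u^*}(a)\|_2=\cos2t$ and
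$\delta(u)\ge\sin2t$.

Take $w=1$ first. Then $r(u)\le\|u-(\cos t)1\|_2=\sin t$ and
$d(u)\le\|u-1\|_2=2\sin(t/2)$. The functions $\varphi$ and $\psi$ increase
strictly up to these respective points, where both have the value $\sin2t$. So
(\ref{eq5.2}) forces
\begin{equation}\label{eq5.5}
r(u)=\sin t,\qquad d(u)=2\sin(t/2),\qquad\delta(u)=\Delta(u)=\sin2t.
\end{equation}
This accounts for the parts of the graphs of $\varphi$ and $\psi$ on which they
increase.

Now fix $t=\pi/4$, so that $\delta(u)=\Delta(u)=1$ for every $w$. Move $w$ along a
continuous path of unitaries from $1$ to the Fourier matrix. At the end of the
path, $u=\sum u_{ij}e_{ij}$ in terms of the matrix units of $\mathbb M_{2n}$, with
$|u_{ij}|=(2n)^{-1/2}$ for all $i,j$. If $v\in N(\A)$, then the contractions
$\E_\A(e_{ij}v)$ are supported by the mutually orthogonal projections
$e_{ii}\,v^*e_{jj}v$, and so $\|\E_\A(uv)\|\le(2n)^{-1/2}$. By Lemma \ref{lem2.2},
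\[
r(u)^2\ge1-(2n)^{-1},\qquad d(u)^2\ge2-2(2n)^{-1/2}.
\]
Both $r$ and $d$ are continuous, being distances to fixed sets. As $n$ is
arbitrary, the intermediate value theorem gives the rest of the two graphs over
$s<1$ and $s<\sqrt2$.

Next we rescale these examples. Let $q\in\A$ be a projection of trace $\kappa^2$,
where $0<\kappa\le1$. Let $u_0$ be a unitary in the type $II_1$ factor $q\N q$,
and put $u=u_0+(1-q)$. We claim that
\begin{equation}\label{eq5.6}
(r(u),d(u),\delta(u),\Delta(u))=\kappa\,(r(u_0),d(u_0),\delta(u_0),\Delta(u_0)),
\end{equation}
where the right side refers to the masa $\A q$ and the normalized trace of
$q\N q$. For $\delta$ and $\Delta$, this follows from
\[
(\E_\A-\E_{u\A u^*})(x)=(\E_{\A q}-\E_{u_0\A qu_0^*})(qxq),\qquad x\in\N.
\]
For $r$ and $d$, observe that if $v\in\G(\A)$, then $qvq\in\G(\A q)$ and
$q\E_\A(uv)=\E_{\A q}(u_0qvq)$, while $(1-q)\E_\A(uv)$ is a contraction.
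Conversely, if $v_0\in\G(\A q)$, then $v=v_0+(1-q)$ lies in $\G(\A)$ and
$\E_\A(uv)=\E_{\A q}(u_0v_0)+(1-q)$. Thus if either supremum in (\ref{eq2.3}) has
the value $M$ for $u_0$, it has the value $1-\kappa^2+\kappa^2M$ for $u$. This
proves (\ref{eq5.6}).

Let $s$ and $\vp$ be as in (i). Since $\varphi(1)=1<\vp/s\le\varphi(s)/s$, there
is $\sigma\in[s,1)$ with $\varphi(\sigma)/\sigma=\vp/s$. Take $\kappa=s/\sigma$.
The first part of the proof, applied to $\A q\subseteq q\N q$, gives $u_0$ with
$r(u_0)=\sigma$ and $\delta(u_0)=\Delta(u_0)=\varphi(\sigma)$, and (i) follows
from (\ref{eq5.6}). The proof of (ii) is the same, starting from
$\psi(\sqrt2)/\sqrt2<\vp/s\le\psi(s)/s$.

In (iii) we may assume that $\vp>0$. Take $\kappa=\vp$, and let $u_0$ interchange
two projections in $\A$ of equal trace with sum $q$. Then $\E_\A(u)=1-q$. Since
$N(\A)\subseteq\A$, Lemma \ref{lem2.2} gives $d(u)=\sqrt2\,\vp$. On the other hand
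$\Delta(u)\le\vp$ by (\ref{eq5.6}), and (\ref{eq5.2}) completes the proof of
(iii).

The final assertions follow from (ii) and Theorem \ref{thm5.2}, since
$\psi(s)/s\to2$ as $s\to0$.
\end{proof}

We end by returning to two arbitrary masas. In \cite[Theorem 5.4(ii)]{SS}, the
first two estimates in (\ref{eq5.7}) below appear with $1-24\vp^2$ and
$(2^{5/2}+2\sqrt{24})\vp$ on the right, under the hypothesis
$\|\E_\A-\E_\B\|_{\infty,2}\le\vp$.

\begin{cor}\label{cor5.4}
Let $\A$ and $\B$ be masas in a von Neumann algebra $\N$ with a faithful normal
tracial state, and suppose that $\|(I-\E_\B)\E_\A\|_{\infty,2}<\vp$. Then there
are projections $p\in\A$, $q\in\B$ and a unitary $u\in\N$ such that $upu^*=q$,
$u(\A p)u^*=\B q$, and
\begin{equation}\label{eq5.7}
\tr(p)>1-\vp^2,\qquad\|u-\E_\B(u)\|_2<\vp,\qquad\|1-u\|_2<\sqrt2\,\vp.
\end{equation}
\end{cor}

\begin{proof}
By Theorem \ref{thm5.1}, there is $v\in\G(\A,\B)$ with
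$\|\E_\A(v)\|_2^2>1-\vp^2$. Multiplying on the right by a unitary of $\A$, we may
assume that $\E_\A(v)\ge0$. Put $p=v^*v$ and $q=vv^*$. Both $\tr(p)$ and $\tr(v)$
are then at least $\|\E_\A(v)\|_2^2$. Since $\N$ is finite, there is a partial
isometry $w$ from $1-p$ to $1-q$, and after a change of sign we may assume that
$\re\tr(w)\ge0$. The unitary $u=v+w$ carries $\A p$ onto $\B q$, and
$\|1-u\|_2^2\le2-2\tr(v)<2\vp^2$. Finally, $q\E_\B(u)=\E_\B(v)$, and
$v^*\E_\B(v)v=\E_\A(v)$ by (\ref{eq2.1}). Hence
$\|\E_\B(u)\|_2^2>1-\vp^2$, which is the remaining estimate.
\end{proof}

\begin{rem}\label{rem5.5}
Since $\varphi(s)\le2s$, Theorem \ref{thm5.1} also gives
\begin{equation}\label{eq5.8}
\|\E_\A-\E_\B\|_{\infty,2}\le2\,\|(I-\E_\B)\E_\A\|_{\infty,2}
\end{equation}
for all pairs of masas. So the left side is at most twice the smaller of the two
one-sided distances between $\A$ and $\B$, whereas \cite[Remark 5.5]{SS} bounds it
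by three times the larger. We do not claim that the constant in (\ref{eq5.8}) is
optimal.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AT} V. Alekseev and A. Thom, The metric theory of tracial matrix algebras
does not converge, preprint, arXiv:2611.22822.

\bibitem{Be} D. P. Bertsekas, The auction algorithm: a distributed relaxation
method for the assignment problem, \emph{Ann. Oper. Res.} \textbf{14} (1988),
105--123.

\bibitem{Chi} I. Chifan, On the normalizing algebra of a MASA in a $II_1$ factor,
preprint, arXiv:math/0606225.

\bibitem{Ch} E. Christensen, Subalgebras of a finite algebra, \emph{Math. Ann.}
\textbf{243} (1979), 17--29.

\bibitem{DGS} G. Demange, D. Gale and M. Sotomayor, Multi-item auctions,
\emph{J. Political Economy} \textbf{94} (1986), 863--872.

\bibitem{Dy} H. A. Dye, On groups of measure preserving transformations. II,
\emph{Amer. J. Math.} \textbf{85} (1963), 551--576.

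\bibitem{GK} I. Ghosh and S. Kumar, Distances between von Neumann subalgebras:
spin models, commuting squares, and free group factors, preprint,
arXiv:2609.34856.

\bibitem{JP} V. F. R. Jones and S. Popa, Some properties of MASAs in factors, in
\emph{Invariant subspaces and other topics}, Birkh\"auser, Basel, 1982, 89--102.

\bibitem{MR} M. Marcus and R. Ree, Diagonals of doubly stochastic matrices,
\emph{Quart. J. Math. Oxford} (2) \textbf{10} (1959), 296--302.

\bibitem{Mu} K. Mukherjee, Singular masas and measure-multiplicity invariant,
arXiv:1104.3507.

\bibitem{PR} L. P\u aunescu and F. R\u adulescu, A generalisation to
Birkhoff--von Neumann theorem, arXiv:1506.01685.

\bibitem{Po} S. Popa, On a class of type $II_1$ factors with Betti numbers
invariants, \emph{Ann. of Math.} \textbf{163} (2006), 809--899.

\bibitem{PSS} S. Popa, A. M. Sinclair and R. R. Smith, Perturbations of
subalgebras of type $II_1$ factors, \emph{J. Funct. Anal.} \textbf{213} (2004),
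346--379.

\bibitem{SS1} A. M. Sinclair and R. R. Smith, Strongly singular masas in type
$II_1$ factors, \emph{Geom. Funct. Anal.} \textbf{12} (2002), 199--216.

\bibitem{SS} A. M. Sinclair and R. R. Smith, Unitary perturbations of masas in
type $II_1$ factors, preprint, 2001, arXiv:math/0111330.

\bibitem{SSWW} A. M. Sinclair, R. R. Smith, S. A. White and A. Wiggins, Strong
singularity of singular masas in $II_1$ factors, \emph{Illinois J. Math.}
\textbf{51} (2007), 1077--1084.

\end{thebibliography}

\end{document}
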